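# Centipedes by Deleting One Event at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Knowledge Gain Theorem of Ben-Zvi and Moses states that, in a synchronous network with bounded delays, nested knowledge of a nondeterministic event requires a causal structure called a centipede. We prove it from one lemma, which bounds the effect of deleting a single event from a run, and one short induction. The same argument gives the corresponding theorems for common knowledge, nested common knowledge and ordered responses.

## 1 Introduction

Lamport [9] identified message chains as the carriers of causality in asynchronous systems. Chandy and Misra [5] showed that nested knowledge there can be gained only along a chain that visits the processes in order. With a clock and bounds on delays, a process can also learn by waiting.

**Example 1.** A plant has channels from a Sensor to a Hub, from the Hub to a Valve, and from the Hub to a Pump. Their delay bounds are 5, 2 and 5, respectively. An alarm goes off at the Sensor at time 0. Its report reaches the Hub at time 1, and the Hub forwards it at once with a timestamp. The Valve records it at time 2, and the Pump receives it at time 3. No message has passed from the Valve to the Pump. Still, the timestamp and the bound of 2 tell the Pump that the Valve already knows of the alarm. □

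The main theorem of Ben-Zvi's thesis [1], the Knowledge Gain Theorem, says that all nested knowledge of a nondeterministic event rests on a pattern of this kind. There must be a causal chain with delivery guarantees branching off it, one to each process in turn. This pattern is the *centipede*.

Our proof builds the chain directly. To extend a partial chain, take a latest nondeterministic event in the causal future of its tip. If that event has a delivery guarantee to the next process, append it. If it has none, the next process cannot tell whether the event happened, so delete it and start again with fewer events.

### 1.1 Road Map

Sections 2 and 3 give the model and state the theorem. Section 4 proves the deletion lemma, and Section 5 proves the theorem. Section 6 treats common knowledge and response problems. No earlier result is used without proof.

### 1.2 Related Work

The model, the causal structures and the knowledge gain and response theorems are due to Ben-Zvi and Moses [1, 2, 4]. So is the device of postponing messages to their deadlines.

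The proof in [1] has five preparatory steps. It shows that a node's past cone determines its state, proves the two-process case, shows that *bridge nodes* exist, relates them to early receives, and converts centipedes into *centinodes*. Its main induction then compares the syncausal relations and bridges of two runs. Common knowledge takes an additional pigeonhole argument, and nested common knowledge takes a long separate analysis.

The closest later work is Gonczarowski's theorem on path-traversing centipedes [7, Theorem 6.34], which concerns timed responses. We owe two ideas to it: forming the body of a centipede from nondeterministic events, and considering runs that retain only some of these events. As we recall that argument, it cuts the run down to the responder's past cone, shows that this preserves the responder's state, and applies induction in the smaller run. Structures for simultaneous action are then extracted from long repeated paths. It also covers continuous time and infinitely many processes, which our induction does not. We have checked our comparison in detail against [1], but not against the full proofs in [2] and [7].

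Removing one delivery at a time is the classical coordinated-attack argument; see Halpern and Moses [8]. Treating knowledge and common knowledge as local facts goes back to [5].

Our contribution is the rule for choosing the event to delete, and the resulting extend-or-delete induction. The effect of the deletion is confined by the bound guarantee relation itself, so one lemma supplies both the indistinguishable run and the centipede's leg. We need no lemma on past cones, no bridges and no separate argument for groups. Syncausality is evaluated only in the original run.

## 2 The Synchronous Model

### 2.1 Runs

We work in the context $\gamma^{\mathsf{max}}$ of [1]. There are finitely many processes, and time ranges over $0,1,2,\dots$. Each directed channel $(i,j)$ has an integer bound $b_{ij}\ge 1$. A *node* is a process-time pair $(i,s)$.

At $(i,s)$, process $i$ receives a set of messages and at most one external input. These, together with its previous state (its initial value if $s=0$), determine its local state $r_i(s)$ in the run $r$. The local state includes the time. A fixed deterministic protocol maps $r_i(s)$ to a finite set of sends and internal actions, performed at $(i,s)$. Processes need not remember their past.

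A *message* is specified by its contents, its sending node and its destination. A message sent at $(i,s)$ to $j$ is received exactly once, at a node $(j,u)$ with $s<u\le s+b_{ij}$. The node $(j,s+b_{ij})$ is its *deadline*, and a receive before the deadline is *early*.

The environment chooses the delivery times freely within these limits. At each node it supplies one of the inputs available there, or none, regardless of what happens elsewhere. We write $\mathcal R$ for the set of all runs that arise in this way.

The *nondeterministic (ND) events* of a run are its external inputs and early receives. A spontaneous event in an initial state counts as an input at time 0. An event occurs at most once in a run. The arrival of the same input or message at the same node in two runs is the same event.

### 2.2 Knowledge

We use the standard semantics [6]. The formula $\mathsf{occurred}(e)\wedge\mathsf{ND}(e)$, abbreviated $\mathsf{ndocc}(e)$, holds at $(\mathcal R,r,s)$ if $e$ occurs in $r$ by time $s$ and is an ND event there. Since local states include the time,

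$$(\mathcal R,r,s)\vDash K_i\varphi \quad\text{iff}\quad (\mathcal R,q,s)\vDash\varphi\ \text{ for all } q\in\mathcal R \text{ with } q_i(s)=r_i(s).$$

For a nonempty group $I$, the formula $E_I\varphi$ is $\bigwedge_{i\in I}K_i\varphi$. Common knowledge $C_I\varphi$ holds if $E_I^m\varphi$ holds for all $m\ge1$. Both $K_i\varphi$ and $C_I\varphi$ imply $\varphi$.

## 3 Bound Guarantees, Syncausality and Centipedes

The definitions in this section are those of [1]. Let $D(i,j)$ be the distance from $i$ to $j$ in the network weighted by the bounds, with $D(i,i)=0$.

**Definition 1 (Bound Guarantee).** We write $(i,s)\dashrightarrow(j,u)$ if $s+D(i,j)\le u$.

This relation is reflexive and transitive, and does not depend on the run.

**Definition 2 (Syncausality).** For a run $r$, let $\rightsquigarrow$ be the least transitive relation on nodes such that

1. $(i,s)\rightsquigarrow(i,u)$ for $s\le u$;
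2. $\beta\rightsquigarrow\alpha$ whenever a message sent at $\beta$ is received at $\alpha$;
3. $(i,s)\rightsquigarrow(j,s+b_{ij})$ whenever nothing is sent on the channel $(i,j)$ at time $s$.

For every channel we have $(i,s)\rightsquigarrow(j,s+b_{ij})$: use clause 3 if nothing is sent, and clauses 2 and 1 otherwise. Following a shortest path and then applying clause 1 gives

$$\beta\dashrightarrow\alpha\quad\Longrightarrow\quad\beta\rightsquigarrow\alpha. \tag{1}$$

**Definition 3 (Centipede).** A *centipede* for $\langle i_0,\dots,i_k\rangle$ in $(r,t..t')$ is a chain $\theta_0\rightsquigarrow\theta_1\rightsquigarrow\dots\rightsquigarrow\theta_k$ in $r$ from $\theta_0=(i_0,t)$ to $\theta_k=(i_k,t')$, with $\theta_h\dashrightarrow(i_h,t')$ for $0<h<k$.

**Theorem 1 (Knowledge Gain [1]).** *For any deterministic protocol, let $r\in\mathcal R$, let $e$ be an ND event at $(i_0,t)$ in $r$, and let $k\ge1$. If*

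$$(\mathcal R,r,t')\vDash K_{i_k}K_{i_{k-1}}\cdots K_{i_1}\,\mathsf{ndocc}(e),$$

*then $(r,t..t')$ contains a centipede for $\langle i_0,\dots,i_k\rangle$.*

The proof occupies the next two sections.

## 4 Deleting a Single Event

Fix a run $r$ and a time $T$. Let $N$ be the finite set of ND events of $r$ up to time $T$. From now on $\rightsquigarrow$ **always refers to $r$**. An event written beside an arrow stands for its node in $r$.

**Definition 4 (Replay).** For $S\subseteq N$, the *replay* $r[S]$ is the run of the protocol that starts from the initial values of $r$, under the following environment.

- The external inputs are exactly those in $S$, each at its node in $r$.
- A message whose receive belongs to $S$ is *due* at the node of that receive. Every other possible message is *due* at its deadline. Each message that is actually sent is delivered where it is due.

Every delay used is either maximal or taken from $r$, so $r[S]\in\mathcal R$. The set $S$ is arbitrary: if it lists the receive of a message that $r[S]$ never sends, that entry has no effect. Two properties follow from the definition.

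- **(R1)** The runs $r[N]$ and $r$ have the same local states up to time $T$, because their environments act identically until then.
- **(R2)** Every ND event of $r[S]$ belongs to $S$.

**Lemma 1 (Deletion).** *Let $x\in S\subseteq N$, and suppose that no $y\in S$ strictly later than $x$ satisfies $x\rightsquigarrow y$. Then $r[S]$ and $r[S\setminus\{x\}]$ have the same local state at every node outside*

$$Z=\{\alpha : x\dashrightarrow\alpha\}.$$

**Proof.** The two environments differ only in their treatment of $x$. If $x$ is an input, it is withheld at a node of $Z$. If $x$ is a receive, its message becomes due at a later node of the same process, and both due nodes lie in $Z$. So at each node outside $Z$, the two runs have the same input and the same messages due.

Suppose the states differ somewhere outside $Z$, and let $\alpha$ be an earliest such node. The preceding node of the same process is also outside $Z$, so the preceding states agree. (At time 0, the initial values agree.) Hence some message $\mu$ due at $\alpha$ is sent in only one of the two runs. The states therefore differ at its sending node $\beta$. Since $\beta$ is earlier than $\alpha$, we have $\beta\in Z$.

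If $\alpha$ is the deadline of $\mu$, then $x\dashrightarrow\beta\dashrightarrow\alpha$, contradicting $\alpha\notin Z$. Otherwise $S$ contains the receive $y$ of $\mu$ at $\alpha$. Then $\mu$ travels from $\beta$ to $\alpha$ in $r$, so $x\dashrightarrow\beta\rightsquigarrow y$. Thus $y$ is strictly later than $x$, and $x\rightsquigarrow y$ by (1). This contradicts the hypothesis. ∎

## 5 Nested Facts Require Centipedes

We use only two features of $K_i\varphi$: it implies $\varphi$, and its truth depends only on what $i$ has seen. We state the induction in these terms so that it can be reused in Section 6.

**Definition 5 (Local Fact).** A set $X\subseteq\mathcal R$ is *local to* $(i,s)$ if whether a run $q$ belongs to $X$ depends only on $q_i(0),\dots,q_i(s)$.

**Theorem 2 (Nested Facts).** *Let $k\ge1$, and let $X_0\supseteq X_1\supseteq\dots\supseteq X_k$ be sets of runs such that $e$ is an ND event in every run of $X_0$. For $1\le h\le k$, let $L_h$ be a finite nonempty set of nodes such that $X_h$ is local to each of them. Then every $r\in X_k$ has ND events*

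$$e=x_0\rightsquigarrow x_1\rightsquigarrow\dots\rightsquigarrow x_k$$

*such that $x_h\dashrightarrow\alpha$ for all $1\le h\le k$ and $\alpha\in L_h$.*

**Proof.** Let $T$ be the largest time appearing in $L_1,\dots,L_k$, and define $N$ and the replays of $r$ as in Section 4. Call $e=x_0\rightsquigarrow\dots\rightsquigarrow x_h$ an *$h$-chain* if $x_g\dashrightarrow\alpha$ for all $1\le g\le h$ and $\alpha\in L_g$. By (R1) and locality, $r[N]\in X_k$. It therefore suffices to prove the following, for all $0\le h\le k$ and $S\subseteq N$:

$$\text{if } r[S]\in X_h,\ \text{ then } S \text{ contains an } h\text{-chain.}$$

We use induction on $h+|S|$. If $h=0$, then $e\in S$ by (R2), as required.

Let $h>0$. Since $r[S]\in X_{h-1}$, the set $S$ contains an $(h-1)$-chain $x_0,\dots,x_{h-1}$. Choose a latest $x\in S$ with $x_{h-1}\rightsquigarrow x$; the event $x_{h-1}$ itself is a candidate. By transitivity, $x$ satisfies the hypothesis of Lemma 1.

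- **Extend.** If $x\dashrightarrow\alpha$ for all $\alpha\in L_h$, set $x_h=x$.
- **Delete.** Otherwise some $(i,s)\in L_h$ lies outside the set $Z$ of Lemma 1, and so do all earlier nodes of $i$. By the lemma, $i$ has the same states up to time $s$ in $r[S]$ and $r[S\setminus\{x\}]$. By locality, $r[S\setminus\{x\}]\in X_h$. By induction, $S\setminus\{x\}$ contains an $h$-chain. ∎

**Proof of Theorem 1.** For $0\le h\le k$, let $X_h$ be the set of runs in which $K_{i_h}\cdots K_{i_1}\mathsf{ndocc}(e)$ holds at time $t'$. These sets decrease, and $r\in X_k$. For $h\ge1$, the set $X_h$ is local to $(i_h,t')$. Apply Theorem 2 with $L_h=\{(i_h,t')\}$. By (1), we have $x_{k-1}\rightsquigarrow x_k\rightsquigarrow(i_k,t')$. So the nodes of $x_0,\dots,x_{k-1}$, followed by $(i_k,t')$, form a centipede. ∎

**Example 2.** In Example 1, $N$ consists of the alarm $e$ and three early receives: $a$ at $(\text{Hub},1)$, $v$ at $(\text{Valve},2)$ and $p$ at $(\text{Pump},3)$. Take $L_1=\{(\text{Valve},3)\}$ and $L_2=\{(\text{Pump},3)\}$.

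The first 1-chain found is $e\rightsquigarrow v$, which records how the Valve actually learned of the alarm. The latest event in the causal future of $v$ is $v$ itself. It has no guarantee to the Pump, so it is deleted. From $\{e,a,p\}$ the induction returns the 1-chain $e\rightsquigarrow a$, which extends to $e\rightsquigarrow a\rightsquigarrow p$. This chain records the evidence available to the Pump. □

## 6 Common Knowledge and Response Problems

**Definition 6 (Generalized Centipede [1]).** Let $I^1,\dots,I^k$ be nonempty groups. A *generalized centipede* for $\langle (i_0,t),I^1,\dots,I^k\rangle$ in $(r,t..t')$ is a chain $(i_0,t)=\theta_0\rightsquigarrow\dots\rightsquigarrow\theta_k$ with $\theta_h\dashrightarrow(i,t')$ for all $1\le h\le k$ and $i\in I^h$.

For $k=1$, the node $\theta_1$ is called a *centibroom* in [1]. Later work [4] says "broom" for this case and "centibroom" for the general one.

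**Theorem 3 (Nested Common Knowledge Gain [1]).** *Let $e$ be an ND event at $(i_0,t)$ in $r$. If*

$$(\mathcal R,r,t')\vDash C_{I^k}\cdots C_{I^1}\,\mathsf{ndocc}(e),$$

*then $(r,t..t')$ contains a generalized centipede for $\langle (i_0,t),I^1,\dots,I^k\rangle$.*

**Proof.** Let $i\in I$ and $q_i(t')=q'_i(t')$. If $E_I^{m+1}\varphi$ holds at $(q,t')$, then $E_I^m\varphi$ holds at $(q',t')$. Hence the set of runs satisfying $C_I\varphi$ at time $t'$ is local to $(i,t')$. Apply Theorem 2 with $L_h=I^h\times\{t'\}$, taking $X_h$ to be the set of runs satisfying $C_{I^h}\cdots C_{I^1}\mathsf{ndocc}(e)$ at time $t'$. ∎

The case $k=1$ is the Common Knowledge Gain Theorem of [1].

A *response* is a specified action of a specified process. Let $A^1,\dots,A^k$ be nonempty sets of responses, and let $I^h$ be the set of processes appearing in $A^h$.

**Theorem 4 (Ordered Group Response [1]).** *Let $e$ be an external input. Suppose that in every run*

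1. *the responses in each $A^h$ are performed simultaneously or not at all;*
2. *if $h>1$ and $A^h$ is performed, then $A^{h-1}$ is performed no later; and*
3. *$A^1$ is performed only if $e$ occurs in the run.*

*If, in $r$, the input $e$ occurs at $(i_0,t)$ and $A^k$ is performed at time $t'$, then $(r,t..t')$ contains a generalized centipede for $\langle (i_0,t),I^1,\dots,I^k\rangle$.*

**Proof.** Let $X_0$ be the set of runs in which $e$ occurs. For $h\ge 1$, let $X_h$ be the set of runs in which $A^h$ is performed by time $t'$. These sets decrease by conditions 2 and 3. A process's states determine its actions, so condition 1 makes $X_h$ local to $(i,t')$ for every $i\in I^h$. Apply Theorem 2 with $L_h=I^h\times\{t'\}$. ∎

With singleton sets, and the last node replaced by $(i_k,t')$ as before, this is the Centipede Theorem of [1]. With $k=1$ it is the Centibroom Theorem. The protocol does not have to be modified to recall its responses.

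## 7 Conclusions

The Knowledge Gain Theorem follows from the effect of deleting one causally last event: the change is visible only at nodes to which that event has a bound guarantee. The proof covers every deterministic protocol and both kinds of ND event. Nested knowledge, common knowledge and ordered responses differ only in the sets $X_h$ and $L_h$ supplied to Theorem 2.

The argument also accommodates two variations. Lower bounds on delays may be added, since a replay uses only maximal delays and delays that occurred in $r$. The nodes in the sets $L_h$ may also have different times, as they do for the timestamped knowledge operators of [3].
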